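\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sdim}{\operatorname{sdim}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Link weight systems and graded Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\Z$-grading on a Lie superalgebra with an invariant form splits its weight system into terms indexed by integer flows on trivalent graphs. In this paper we describe, in all degrees, the space of graphs with flows modulo the antisymmetry and Jacobi relations. It is isomorphic to the space of chord diagrams on links whose components are labelled by positive integers. Thus every link weight system extends to exactly one graded weight system. The proof gives a universal formula for the quantum invariants of the Lie superalgebras of type A-G which involves only weights, superdimensions and inner products. We also show that graded weight systems can detect the direction of a flow, but never do so when the degree zero subalgebra is abelian.
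\end{abstract}

\maketitle

\section{Introduction}

Consider the following two ways of assigning numbers to diagrams.
\begin{enumerate}
\item A Lie superalgebra $\fa$ with an invariant form, together with modules $V_1,V_2,\dots$, gives a weight system on chord diagrams whose circles are labelled by positive integers.
\item A graded Lie superalgebra $\g=\bigoplus_{n\in\Z}\g_n$ with an invariant form and finite dimensional pieces gives a function on trivalent graphs carrying an integer flow. An edge with flow $n$ is coloured by $\g_n$.
\end{enumerate}
The first is a functional on a space $\LL$, whose dual describes the Vassiliev invariants of labelled framed links by Kontsevich's theorem (see \cite{BN}). The second is a functional on a space $\F$. A labelled circle can be read as a cycle with constant flow, which gives a map $\iota:\LL\to\F$. We will show that
\begin{equation}\label{E:main}
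\iota:\LL\longrightarrow\F\quad\text{is an isomorphism.}
\end{equation}
Surjectivity says that the weight system of $\g$ depends only on $\g_0$ and the $\g_0$-modules $\g_1,\g_2,\dots$, and not on the brackets between these modules. Injectivity says that the Jacobi identities for those brackets put no condition on the resulting link weight system.

Weight systems arising from Lie algebras and superalgebras were introduced by Bar-Natan \cite{BN} and Vaintrob \cite{Va}. Geer \cite{G} proved that for the Lie superalgebras of type A-G they give the quantum group invariants when composed with the Kontsevich integral. Vogel \cite{Vo} showed that they do not exhaust the weight systems of knots. One of the main questions about the remaining ones is whether they detect orientation (see \cite{Ku1}). They do not at three loops, by Moskovich and Ohtsuki \cite{MO}, or at four, by Kuperberg \cite{Ku2}. In the language of \cite{Ku2}, the diagrams of knots are trivalent graphs $\Gamma$ with coefficients in the symmetric powers of $H^1(\Gamma)$. Statement \eqref{E:main} treats coefficients in the group ring of $H_1(\Gamma;\Z)$, for any number of loops.

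Our proof adapts two known constructions. Surjectivity comes from a Euclidean algorithm modelled on the splitting of train tracks \cite{PH}. For injectivity we double a free Lie algebra in a category of diagrams. This double is a version of Majid's double-bosonisation \cite{Ma}, which we obtain from Drinfeld's double of a Lie quasi-bialgebra \cite{Dr}.

We give two applications. In \S\ref{S:AG} we combine the algorithm with Geer's theorem to express the quantum invariants of type A-G through the supercharacters of the algebra and the module. The algorithm plays the role which the recursion of Freudenthal plays for the Casimir element. A dynamical reduction of $\mathfrak{sl}_2$ invariants to abelian ones, of a similar flavour, is studied by Park \cite{P}. In \S\ref{S:or} we show that reversing the flow is a nontrivial operation on $\F$, and that it is invisible to every graded Lie superalgebra with $\g_0$ abelian.

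These results fall short of deciding whether Vassiliev invariants detect the orientation of knots. Remark \ref{R:limit} explains what is missing.

\section{Preliminaries}

All vector spaces are complex. In this section we fix our conventions and define the map $\iota$.

\subsection{Metric Lie algebras}
By a \emph{tensor category} we mean a $\C$-linear additive symmetric monoidal category in which idempotents split and every object has a dual. Its unit is denoted by $\unit$. The main example is the category of finite dimensional superspaces, where Lie algebras are Lie superalgebras and traces are supertraces. Formulas written with elements stand for the corresponding equalities of morphisms.

A \emph{metric Lie algebra} in a tensor category is a Lie algebra $\fa$ with a nondegenerate symmetric invariant form $\langle\,,\rangle$. We write $\sum e_a\otimes e^a$ for the inverse of the form and call it the Casimir tensor.

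A \emph{graded metric Lie algebra} $\g$ is a family of objects $(\g_n)_{n\in\Z}$ with brackets $\g_m\otimes\g_n\to\g_{m+n}$ and nondegenerate pairings $\g_n\otimes\g_{-n}\to\unit$ satisfying the same axioms. Infinitely many $\g_n$ may be nonzero.

\subsection{Link diagrams}
A \emph{link diagram} consists of finitely many oriented circles, each labelled by a positive integer, and a dashed unitrivalent graph whose univalent vertices lie on the circles. Each dashed trivalent vertex has a cyclic order, and each connected component of the diagram contains a circle. Let $\LL$ be the span of the isomorphism classes of link diagrams modulo the AS, IHX and STU relations of \cite{BN}. By STU it is spanned by \emph{chord diagrams}, that is, by diagrams without dashed trivalent vertices. The relations preserve the multiset of labels, so $\LL$ is a direct sum indexed by these multisets.

Let $\fa$ be a metric Lie algebra and let $V=(V_d)_{d\ge1}$ be a family of $\fa$-modules. The weight system $W_{\fa,V}:\LL\to\End(\unit)$ places the Casimir tensor on each chord and takes the trace in $V_d$ around each circle labelled $d$.

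\subsection{Flow diagrams}
Let $\Gamma$ be a finite trivalent graph with a cyclic order at each vertex. We allow components which are circles without vertices. A \emph{flow} $k$ on $\Gamma$ assigns an integer to each oriented edge, changes sign when the edge is reversed, and has incoming values with sum zero at each vertex. In other words, $k\in H_1(\Gamma;\Z)$. We call $(\Gamma,k)$ a \emph{flow diagram} if $k$ is nonzero on every component of $\Gamma$.

Let $\F$ be the span of the isomorphism classes of flow diagrams modulo AS and IHX. The three terms of an IHX relation have the same flow away from the middle edge, and this determines the flow on the middle edge. A \emph{graded weight system} is a linear functional on $\F$.

A link diagram $D$ gives a flow diagram $\iota(D)$ as follows. A circle labelled $d$ gets flow $d$ in the direction of its orientation, and dashed edges get flow $0$. A vertex on a circle gets the cyclic order (dashed, incoming, outgoing). An STU relation then becomes an IHX relation, so we have a linear map $\iota:\LL\to\F$.

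\section{Weight systems arising from graded Lie superalgebras}

In this section we define the weight system of a graded metric Lie algebra and show that it is determined by its values on chord diagrams.

\subsection{The weight system $W_\g$}
Let $\g$ be a graded metric Lie algebra and let $(\Gamma,k)$ be a flow diagram. At a vertex with incoming values $l,m,n$, listed in cyclic order, place the morphism
$$\g_l\otimes\g_m\otimes\g_n\to\unit,\qquad x\otimes y\otimes z\mapsto\langle[x,y],z\rangle.$$
Contract along the edges using the inverse pairings. The vertex morphism is totally antisymmetric and satisfies the Jacobi identity, so we obtain a linear map $W_\g:\F\to\End(\unit)$.

At a vertex on a circle of $\iota(D)$ labelled $d$, this morphism is the matrix coefficient of the action of $\g_0$ on $\g_d$. Therefore
\begin{equation}\label{E:restrict}
W_\g\circ\iota=W_{\g_0,(\g_d)_{d\ge1}}.
\end{equation}

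\subsection{Splitting a flow}\label{SS:split}
Direct each edge with nonzero flow so that its flow is positive. There are then four kinds of vertices.
\begin{itemize}
\item A \emph{zero vertex} has three edges of flow zero.
\item A \emph{passing vertex} has one incoming edge, one outgoing edge and one edge of flow zero.
\item A \emph{merge} has two incoming edges and one outgoing edge.
\item A \emph{split} has one incoming edge and two outgoing edges.
\end{itemize}
A \emph{segment} is a directed path whose ends are merges or splits and whose interior vertices are passing. The flow is constant along a segment. Let $c(\Gamma,k)$ be the sum of the flows of all segments.

\begin{prop}\label{P:split}
Every flow diagram is equal in $\F$ to an integer combination of diagrams $\iota(D)$, where the $D$ are chord diagrams.
\end{prop}

\begin{proof}
We use induction on $c$. If $c=0$ there are no merges or splits. The edges with nonzero flow then form disjoint directed circles, so the diagram is $\pm\iota(D)$ for a link diagram $D$. The STU relation expresses $D$ by chord diagrams.

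Suppose $c>0$, and choose a segment $\sigma$ whose flow $M$ is largest among the segments. It begins at a merge, because the segment entering a split has larger flow than either segment leaving it. For the same reason it ends at a split.

Assume first that $\sigma$ has an interior vertex, and apply IHX at the last edge of $\sigma$. In the other two terms, the last zero edge attached to $\sigma$ has moved onto one of the two segments leaving the split. These segments have flow less than $M$, so neither is $\sigma$. Thus $c$ is unchanged and $\sigma$ has lost an edge. By repeating this step we may assume that $\sigma$ is a single edge.

Let $a,b$ be the flows entering the merge and let $a',b'$ be the flows leaving the split. They are positive and $a+b=a'+b'=M$. Apply IHX at $\sigma$. The middle edges of the other two terms carry the flows $|a-a'|$ and $|a-b'|$, and both are less than $M$.

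Consider one of these terms. If its middle flow is nonzero, then each of its two new vertices is a merge or a split. In this case $\sigma$ has been replaced by a segment of smaller flow and the other segments are unchanged. If its middle flow is zero, then both new vertices are passing. In this case $\sigma$ disappears, and the adjacent segments are joined into longer segments or closed circles. In both cases $c$ decreases.
\end{proof}

\begin{remark}
Let $\theta(a,b)$ be the theta graph with flows $a$, $b$ and $a+b$, where $a>b>0$. Up to signs, one step of the proof writes it as the sum of $\theta(a-b,b)$ and a chord joining circles labelled $a$ and $b$. This is the Euclidean algorithm. For a simple Lie algebra it is the usual computation of $N_{\alpha,\beta}N_{-\alpha,-\beta}$ along a root string.
\end{remark}

\section{Flow diagrams and link diagrams}

The proof of Proposition \ref{P:split} involves choices. In this section we show that the resulting element of $\LL$ is independent of them and respects the relations of $\F$. We do this by constructing a graded metric Lie algebra with a freely prescribed positive part.

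\subsection{The double of a Lie quasi-bialgebra}\label{SS:double}
Let $\fb$ be a Lie algebra and let $\delta:\fb\to\Lambda^2\fb$ be a $1$-cocycle. Extend $\delta$ to an odd derivation of the exterior algebra $\Lambda\fb$. The cocycle condition says that this extension is a derivation of the Schouten bracket. Hence $\delta^2:\fb\to\Lambda^3\fb$ is again a $1$-cocycle. Suppose there is $\varphi\in\Lambda^3\fb$ such that
\begin{equation}\label{E:quasi}
\delta^2(x)=[x,\varphi]\ \text{ for } x\in\fb,\qquad \delta(\varphi)=0.
\end{equation}
Then $(\fb,\delta,\varphi)$ is a \emph{Lie quasi-bialgebra}, up to the normalization of $\varphi$.

By a theorem of Drinfeld \cite{Dr} (see also \cite{KS}), $\fd=\fb\oplus\fb^*$ with its canonical pairing is a metric Lie algebra containing $\fb$ as a subalgebra. The alternating form $\langle[x,y],z\rangle$ vanishes on $\fb^{\otimes3}$. Its components with one, two and three arguments in $\fb^*$ are the bracket of $\fb$ and fixed nonzero multiples of $\delta$ and $\varphi$, respectively.

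The proof consists of sorting the Jacobi identity, viewed as a four-linear form, by the number of arguments in $\fb^*$. The resulting conditions are the Jacobi identity of $\fb$, the cocycle condition and the two equations \eqref{E:quasi}. The theorem therefore holds in any tensor category. It also holds for a graded $\fb=(\fb_n)_{n\ge0}$ and its graded dual, provided $\delta$ and $\varphi$ have degree zero, since each homogeneous component of these identities is a finite sum.

\subsection{The free double}
Let $\fa$ be a metric Lie algebra and let $V=(V_d)_{d\ge1}$ be a family of $\fa$-modules. Let $L=(L_d)_{d\ge1}$ be the free Lie algebra on $V$, where $V_d$ has degree $d$. Using the Dynkin idempotents of the symmetric groups we have
\begin{equation}\label{E:free}
L_d=V_d\oplus L_d',
\end{equation}
where $L'_d$ is a direct summand of the sum of all $V_{d_1}\otimes\dots\otimes V_{d_r}$ with $r\ge2$ and $d_1+\dots+d_r=d$. The projection onto $L'_d$ is a linear combination of permutations of the factors.

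\begin{prop}\label{P:double}
There is a graded metric Lie algebra $\fd$ such that $\fd_d=L_d$ for $d\geq1$ and $W_\fd\circ\iota=W_{\fa,L}$.
\end{prop}

\begin{proof}
Let $\fb=\fa\ltimes L$, with $\fa$ in degree zero. A $1$-cocycle of $\fb$ with values in a module $E$ is the same as a homomorphic section of $\fb\ltimes E\to\fb$. Since $L$ is free, every $\fa$-equivariant map $V\to E$ extends to a unique $1$-cocycle vanishing on $\fa$. For a scalar $\kappa$, to be chosen below, let $\delta:\fb\to\Lambda^2\fb$ be the cocycle with
$$\delta|_\fa=0,\qquad \delta(v)=\kappa\sum e_a\wedge e^av\quad(v\in V).$$

Let $\varphi_0=\sum e_a\wedge e_b\wedge[e^a,e^b]$, an invariant element of $\Lambda^3\fa$. For $v\in V$ we have
\begin{align*}
\delta^2(v)&=-\kappa^2\sum e_a\wedge e_b\wedge e^be^av
=\frac{\kappa^2}{2}\sum e_a\wedge e_b\wedge[e^a,e^b]v,\\
[v,\varphi_0]&=-3\sum e_a\wedge e_b\wedge[e^a,e^b]v.
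\end{align*}
Put $\varphi=-\kappa^2\varphi_0/6$. The cocycles $\delta^2$ and $[\,\cdot\,,\varphi]$ vanish on $\fa$ and agree on $V$, so they are equal. Also $\delta(\varphi)=0$, because $\delta$ vanishes on $\fa$. Thus \eqref{E:quasi} holds, and \S\ref{SS:double} gives a graded metric Lie algebra with
$$\fd_d=L_d,\qquad \fd_0=\fa\oplus\fa^*,\qquad \fd_{-d}=L_d^*\qquad(d\ge1).$$

Next we compute the action of $\fd_0$ on $L$. The summand $\fa$ acts in the given way. For $\xi\in\fa^*$ let $\xi^\sharp=\sum\xi(e_a)e^a$. If $v\in V_d$, then $[\xi,v]$ has degree $d$ and so lies in $L_d$. Its pairing with $\eta\in L_d^*$ is a fixed nonzero multiple of $(\xi\wedge\eta)(\delta v)$. Hence $[\xi,v]$ is a fixed nonzero multiple of $\kappa\,\xi^\sharp v$. Choose $\kappa$ so that
$$[\xi,v]=\tfrac12\,\xi^\sharp v.$$
Both sides define derivations of $L$, so this equality holds on all of $L$.

Thus $\fd_0$ acts on $L$ through the map $x+\xi\mapsto x+\frac12\xi^\sharp$. The Casimir tensor of $\fd_0$ is the sum of the canonical elements of $\fa\otimes\fa^*$ and $\fa^*\otimes\fa$, and this map sends it to $\sum e_a\otimes e^a$. It follows that $W_{\fd_0,L}$ and $W_{\fa,L}$ agree on chord diagrams, and hence on $\LL$. Now apply \eqref{E:restrict}.
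\end{proof}

\subsection{Main Theorem}
We apply Proposition \ref{P:double} to the universal choice of $\fa$ and $V$. Consider the category whose objects are words in the symbols $\fa$, $V_d$ and $V_d^*$. Its morphisms are linear combinations of diagrams with boundary, made of dashed graphs and oriented labelled strands, modulo AS, IHX and STU. Let $\cat$ be the tensor category obtained from it by adding direct sums and images of idempotents.

In $\cat$ the object $\fa$ is a metric Lie algebra and each $V_d$ is an $\fa$-module. We have $\End(\unit)=\mathcal A_0\otimes\LL$, where $\mathcal A_0$ is the algebra of closed dashed graphs. The map $W_{\fa,V}$ is the inclusion $D\mapsto1\otimes D$, and we identify $\LL$ with its image.

\begin{lemma}\label{L:tri}
In $\cat$, the map $W_{\fa,L}$ is an automorphism of $\LL$.
\end{lemma}

\begin{proof}
Let $D$ be a chord diagram, and expand the trace around each circle using \eqref{E:free}. Choosing the summand $V_d$ on every circle gives $D$.

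Choosing $L'_d$ on a circle replaces it by parallel strands with labels $d_1,\dots,d_r<d$. These are closed up by a combination of permutations, and each chord end is summed over the strands. The result is a combination of chord diagrams. So $W_{\fa,L}(D)-D$ is a combination of chord diagrams in which at least one circle of $D$ has been replaced by circles with smaller labels.

Order the finite multisets of positive integers by comparing multiplicities at the largest integer where they differ. This is a well-ordering. We have shown that $W_{\fa,L}$ is the identity plus a map which strictly lowers the multiset of labels. Such a map is bijective.
\end{proof}

\begin{theorem}\label{T:main}
The map $\iota:\LL\to\F$ is an isomorphism. If $\fd$ is the free double in $\cat$, then $W_\fd$ is an isomorphism from $\F$ onto $\LL$.
\end{theorem}

\begin{proof}
By Proposition \ref{P:split} the map $\iota$ is surjective. By Proposition \ref{P:double} and Lemma \ref{L:tri} the composite $W_\fd\circ\iota$ is an automorphism of $\LL$. Both assertions follow.
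\end{proof}

\begin{corollary}\label{C:ext}
Every weight system of labelled framed links extends to a unique graded weight system. In particular, for any graded metric Lie algebra $\g$,
$$W_\g=W_{\g_0,(\g_d)_{d\ge1}}\circ\iota^{-1},$$
where $\iota^{-1}$ is computed by the algorithm of \S\ref{SS:split} with any choices.
\end{corollary}

\section{Invariants arising from Lie superalgebras of type A-G}\label{S:AG}

In this section we run the algorithm in the presence of a module, and apply it to the quantum invariants of knots.

\subsection{Restriction to degree zero}
Fix $N\ge1$. A \emph{marked chord diagram} is a chord diagram with one marked circle, labelled by an integer in $[-N,N]$, and any number of unmarked circles, labelled in $[1,N]$. Let $\g$ be a graded metric Lie algebra and let $U$ be a graded $\g$-module, both vanishing in degrees outside $[-N,N]$. For a marked chord diagram $C$, let $W_0(C)$ be its $\g_0$-weight. Here a marked circle labelled $n$ is coloured by $U_n$, and an unmarked circle labelled $d$ by $\g_d$.

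\begin{theorem}\label{T:branch}
For each chord diagram $D$ on one circle there are integers $r_N(D,C)$, almost all zero and independent of $\g$ and $U$, such that
$$W_{\g,U}(D)=\sum_C r_N(D,C)\,W_0(C).$$
\end{theorem}

\begin{proof}
Put $M=2N+1$. Consider connected flow diagrams with a marked oriented embedded cycle. We evaluate them as in the definition of $W_\g$, except that a marked edge with flow $M+n$ carries $U_n$, and the vertices of the marked cycle carry the action of $\g$ on $U$. This evaluation respects IHX at every edge disjoint from the marked cycle. It also respects IHX at every edge of the marked cycle, where the relation is the module axiom.

Call such a diagram \emph{admissible} if its marked flows lie in $[M-N,M+N]$ and its other flows lie in $[-N,N]$. A diagram which is not admissible has value zero. Decomposing $\g$ and $U$ by degree shows that $W_{\g,U}(D)$ is the sum of the values of the finitely many admissible flows on $D$, with its circle marked.

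Apply the proof of Proposition \ref{P:split} to each of these, discarding inadmissible terms as they appear. We check that only the permitted relations are used. In an admissible diagram every marked flow is larger than every unmarked one. So if the marked cycle contains a merge or a split, the chosen segment lies on the marked cycle. If it contains none, then all segments are disjoint from it. The final STU steps express a zero vertex next to a circle by two vertices on that circle. Each such step is an IHX relation at an edge of that circle, and is therefore permitted.

The outcome is an integer combination of marked chord diagrams. No step depends on $\g$ or $U$.
\end{proof}

\subsection{A formula in terms of weights}
Let $\g$ be a finite dimensional Lie superalgebra with a nondegenerate even supersymmetric invariant form. Suppose it has an even abelian subalgebra $\h$ which acts diagonalizably on $\g$ with zero weight space $\h$. The Cartan subalgebra of a Lie superalgebra of type A-G has this property. The form is then nondegenerate on $\h$ and gives a form $(\,,)$ on $\h^*$. Let $U$ be a finite dimensional $\g$-module, with generalized weight spaces $U_\mu$.

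The weights of $\g$ and $U$ generate a free abelian group of finite rank. Choose a homomorphism from this group to $\Z$ which is injective on the set of these weights, including $0$. It grades $\g$ and $U$ in some range $[-N,N]$, with $\g_0=\h$, and each nonzero graded piece belongs to a single weight. If a circle $s$ of a marked chord diagram is coloured by a nonzero piece, let $\mu_s$ be its weight and $m_s$ its superdimension. Otherwise put $\mu_s=0$ and $m_s=0$.

\begin{corollary}\label{C:weights}
With this notation,
\begin{equation}\label{E:weights}
W_{\g,U}(D)=\sum_C r_N(D,C)\prod_{\text{circles } s}m_s\prod_{\text{chords } ss'}(\mu_s,\mu_{s'}).
\end{equation}
Two such pairs $(\g,U)$ and $(\g',U')$ have the same weight system whenever an isometry $\h\to\h'$ matches the supercharacter of $\g$ with that of $\g'$, and that of $U$ with that of $U'$.
\end{corollary}

\begin{proof}
For $x_1,\dots,x_j\in\h$, the supertrace of $x_1\cdots x_j$ on the piece colouring $s$ is $m_s\,\mu_s(x_1)\cdots\mu_s(x_j)$. So \eqref{E:weights} follows from Theorem \ref{T:branch}. For the second assertion, choose one homomorphism and one $N$ which serve for both pairs.
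\end{proof}

Let $Z=\sum Z_mh^m$ be the Kontsevich integral. For $\g$ of type A-G, the main theorem of \cite{G} states that the quantum group invariant $Q_{\g,U}$ equals $W_{\g,U}\circ Z$. Extending $r_N$ linearly, and choosing a combination of chord diagrams to represent each $Z_m(K)$, we obtain for every framed knot $K$
$$Q_{\g,U}(K)=\sum_{m\ge0}h^m\sum_C r_N(Z_m(K),C)\prod_{s}m_s\prod_{ss'}(\mu_s,\mu_{s'}).$$
This formula is the same for all types. It uses neither the structure constants of $\g$ nor the matrices of the representation.

\section{Orientation}\label{S:or}

Let $\tau$ be the involution $(\Gamma,k)\mapsto(\Gamma,-k)$ of $\F$. Let $\overline D$ be the chord diagram $D$ with all its circles reversed. The flow diagrams $\tau\iota(D)$ and $\iota(\overline D)$ differ only in the cyclic order at each chord end. There is an even number of chord ends, so
\begin{equation}\label{E:rev}
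\tau\iota(D)=\iota(\overline D).
\end{equation}

\begin{theorem}\label{T:or}
\begin{enumerate}
\item Let $\g$ be a graded metric Lie algebra in any tensor category. If $\g_0$ is abelian, then $W_\g\circ\tau=W_\g$.
\item There is a connected flow diagram with $(\Gamma,k)\ne(\Gamma,-k)$ in $\F$. The free double in $\cat$ distinguishes the two.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\g_0$ is abelian, the weight of a chord diagram does not depend on the order of the chord ends on its circles. So $D$ and $\overline D$ have the same weight. The first assertion now follows from \eqref{E:restrict}, \eqref{E:rev} and Proposition \ref{P:split}.

For the second, note that $\F$ is generated under disjoint union by connected diagrams and that $\tau$ is multiplicative. By Theorem \ref{T:main} and \eqref{E:rev}, it is enough to find a link weight system which is not invariant under reversal. Such weight systems were first found by Lin \cite{Li}. For completeness we give a dimension count which follows Mellor and Thurston \cite{MT}.

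Consider the summand of $\LL$ with labels $1,\dots,9$, each used once. By \cite{BGRT}, symmetrization identifies it with the space of unitrivalent diagrams with legs coloured $1,\dots,9$, modulo AS, IHX and the \emph{link relations}. A link relation takes a diagram with one distinguished leg and a colour $j$, and sets to zero the sum of all ways of attaching that leg next to another leg of colour $j$. Reversal multiplies a diagram with $n$ legs by $(-1)^n$.

Let $x_{ij}=x_{ji}$, for $i\ne j$, be variables. We look for polynomials $p_{ijk}(x)$, antisymmetric in their indices, such that
\begin{equation}\label{E:p}
\sum_{k\ne i,j}x_{jk}\,p_{ijk}=0\qquad\text{for all } i\ne j.
\end{equation}
These are $72$ linear equations in $\binom93=84$ unknowns over the field $\C(x)$. Clearing denominators gives a nonzero polynomial solution.

Let $\ell_{ij}$ be the edge with legs coloured $i$ and $j$, and let $Y_{ijk}$ be the tripod with legs coloured $i,j,k$. For a monomial $f$ in the $\ell_{ij}$ with $i\ne j$, define
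$$w(f\cdot Y_{ijk})=\big(f(\partial/\partial x)\,p_{ijk}\big)(0),$$
and let $w$ vanish on all other diagrams. Then $w$ respects AS. It respects IHX because every term of that relation has at least two trivalent vertices.

Attaching a leg creates a trivalent vertex. Hence $w$ can be nonzero on a term of a link relation only if the original diagram consists of single edges. Terms which contain an edge or a tripod with a repeated colour, or a loop, have value zero. The remaining link relations are, up to sign,
$$\sum_{k\ne i,j}\frac{\partial f}{\partial\ell_{jk}}\cdot Y_{ijk}\qquad(i\ne j).$$
The value of $w$ on this sum is $\big(f(\partial/\partial x)\sum_kx_{jk}p_{ijk}\big)(0)$, which vanishes by \eqref{E:p}. So $w$ is a nonzero weight system. It is supported on diagrams with an odd number of legs, and hence changes sign under reversal.
\end{proof}

\begin{remark}\label{R:limit}
The usual proof that simple Lie algebras do not detect orientation uses the Chevalley involution. The first part of Theorem \ref{T:or} requires no automorphism of $\g$. The second part shows that some hypothesis on $\g$ is needed.

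Suppose a graded weight system $w$ is nonzero on only finitely many flows on each graph. Then it gives weight systems of knots: a connected trivalent graph with $n_e$ legs on each oriented edge $e$ is sent to $\sum_k w(\Gamma,k)\prod_e k(e)^{n_e}$. If such a $w$ were not invariant under $\tau$ on connected diagrams, one of these sums with $\sum n_e$ odd would be nonzero, and Vassiliev invariants would detect the orientation of knots. The free double is nonzero in every degree, and we do not know whether a graded weight system with both properties exists.
\end{remark}

\end{document}
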